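\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main1}{Theorem~\ref{thm:closed}}
\newtheorem*{main2}{Theorem~\ref{thm:surfaces}}
\newtheorem*{main3}{Theorem~\ref{thm:ordinals}}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Strongly bounded generation via idempotent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vlamis proved that the mapping class groups of certain connected sums of telescoping surfaces have a strongly distorted neighborhood of the identity.
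We give a short proof that starts from the definition of a telescoping surface and uses none of their structure theory.
It also shows that his hypothesis on uniquely telescoping summands is unnecessary.
The argument is a commutator computation on an infinite chain of copies of a space \(P\) satisfying \(PP\cong P\).
The same computation yields his theorems on the strongly bounded generation of homeomorphism groups of closed manifolds and of well-ordered spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The large-scale geometry of a finitely generated group is well defined because a finite set is bounded in every left-invariant metric.
Rosendal \cite{Rosendal} showed that any generating set with this boundedness property serves equally well.
We use the terminology of Vlamis \cite{V}.

\begin{Def}
A set of elements of a group \(G\) is \emph{strongly bounded} if no left-invariant metric on \(G\) gives it infinite diameter.
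If such a set generates \(G\), then \(G\) is \emph{SB-generated}.
\end{Def}

Vlamis found three families of SB-generated transformation groups.
We reprove his three theorems with a single tool.
The chief simplification is for the second family, whose result is called the main theorem in \cite{V}.

\subsection*{Homeomorphism groups of closed manifolds}

Write \(\Homeo_0(M)\) for the identity component of \(\Homeo(M)\) in the compact-open topology.

\begin{main1}
The group \(\Homeo_0(M)\) is SB-generated for every closed manifold \(M\).
\end{main1}

This is \cite[Theorem~4.5]{V}, and its analogue for continuous metrics is due to Mann--Rosendal \cite{MannRosendal}.
The original proof is already short.
Here the theorem is a quick by-product of our tool and, as in \cite{V}, of Edwards--Kirby fragmentation, which we use nowhere else.

\subsection*{Big mapping class groups}

For a subsurface \(\Sigma\) of \(S\), let \(U_\Sigma\) be the image in the mapping class group \(\mcg(S)\) of the homeomorphisms that fix \(\Sigma\) pointwise.
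Telescoping surfaces are defined in Section~\ref{sec:surfaces}, and strong distortion in Section~\ref{sec:distortion}.

\begin{main2}
Let \(S=M_0\#M_1\#\cdots\#M_n\), where \(M_0\) is a borderless surface of finite type and \(M_1,\dots,M_n\) are telescoping.
Then \(S\) has a finite-type subsurface \(\Sigma\) for which \(U_\Sigma\) is strongly distorted, and hence strongly bounded, in \(\mcg(S)\).
\end{main2}

This is \cite[Theorem~5.2]{V} without the assumption, made there, that each summand with a unique maximal end is homeomorphic to another summand.
It follows that \(\mcg(S)\) is SB-generated whenever it is CB-generated (Corollary~\ref{cor:cb}).

The proof in \cite{V} sorts the summands according to whether they have one, two, or a perfect set of maximal ends.
It then draws on Mann--Rafi \cite[Proposition~6.18]{MannRafi}, on the structure theory and the proof of the main theorem of \cite{Vtel}, and on the theory of perfectly self-similar surfaces \cite{Vself}.
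We need none of these.
Our only outside input is the classical cutting and pasting of surfaces.
Three observations replace the machinery.
\begin{itemize}
\item A one-line computation with connected sums shows that a neighborhood of a maximal end is a chain \(PPP\cdots\) with \(PP\cong P\).
\item On such a chain, a homeomorphism that fixes the first block can be cut off by a commutator. Fragmentation therefore requires no topology.
\item The surface has two halves, each of which can be moved into the chain. One distortion argument therefore covers all telescoping surfaces.
\end{itemize}

\subsection*{Homeomorphism groups of well-ordered spaces}

\begin{main3}
Every compact well-ordered space with successor limit capacity has an SB-generated homeomorphism group.
\end{main3}

This is \cite[Theorem~6.1]{V}.
The proof there quotes the degree-one case from \cite{Bhat} and continues with a descent through the ordinals.
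We prove the degree-one case in a paragraph.
In place of the descent we use the graph of partitions that Branman--Domat--Hoganson--Lyman \cite{BDHL} introduced for countable spaces.

\subsection*{Sources of the method}

The plan of factoring a homeomorphism into pieces supported on unions of annuli, and then storing a sequence of pieces in one infinite product, is that of Le Roux--Mann \cite{LM}.
They trace the infinite product to Fisher, Galvin \cite{Galvin}, and Calegari--Freedman \cite{CF}.
Vlamis \cite{Vtel} carried this plan over to telescoping surfaces with finitely many maximal ends.
He found blocks with \(PP\cong P\) in them, and he wrote homeomorphisms supported on unions of blocks as commutators.
Bestvina--Domat--Rafi \cite{BDR} use similar decompositions, with an Eilenberg--Mazur swindle, to prove automatic continuity.
Cutting off by a commutator is an old device from the theory of stable homeomorphisms, for which see \cite{BG}.
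Our contribution is the short route through these ideas.

\section{Strongly distorted subsets}\label{sec:distortion}

The following notion is the version for subsets, given in \cite{V}, of a property of groups from \cite{CF}.
Words may involve inverses, and \([a,b]=aba^{-1}b^{-1}\).

\begin{Def}
A subset \(A\) of a group \(G\) is \emph{strongly distorted} if there are integers \(m,w_1,w_2,\dots\) with this property: for any \(a_1,a_2,\ldots\in A\), one can find \(m\) elements of \(G\) in which each \(a_n\) is a word of length at most \(w_n\).
\end{Def}

Finite sets are strongly distorted.
The property passes to subsets and to images under homomorphisms, in particular to conjugates.
It also passes to finite unions and finite products, by pooling the generators and adding the bounds.
We use these facts without comment.
The next argument is Cornulier's \cite[Appendix]{CF}.

\begin{lemma}\label{lem:bounded}
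A strongly distorted set \(A\) is strongly bounded.
\end{lemma}

\begin{proof}
If \(A\) is unbounded in a left-invariant metric \(d\), pick \(a_n\in A\) with \(d(1,a_n)>nw_n\).
The \(m\) generators for this sequence lie within some distance \(C\) of \(1\), so \(d(1,a_n)\le Cw_n\).
This is absurd for \(n\ge C\).
\end{proof}

\section{Chains of idempotent blocks}\label{sec:chains}

This section contains the distortion argument used for all three families.
The example to keep in mind is \(P=S^1\times[0,1]\).

\begin{Def}
A \emph{block} is a space \(P\) with two disjoint closed subspaces, its left and right \emph{faces}, each identified with the same (possibly empty) space.
Gluing the right face of one copy of \(P\) to the left face of another gives a block \(PP\).
We call \(P\) \emph{idempotent} if some homeomorphism \(PP\to P\) \emph{respects faces}, that is, restricts to the given identifications of the left faces and of the right faces.
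\end{Def}

Fix an idempotent block \(P\), and glue copies of it to form the \emph{chain} \(X=P_1P_2P_3\cdots\).
Put
\[
X[i,j]=P_{i+1}\cup\dots\cup P_j,\qquad X[i,\infty)=P_{i+1}\cup P_{i+2}\cup\cdots,
\]
and let \(X[0,0]\) be the left face of \(P_1\).
Let \(G\) be the group of homeomorphisms \(g\) of \(X\) that fix \(X[0,0]\) pointwise and for which \(g\) and \(g^{-1}\) carry each \(X[0,i]\) into some \(X[0,j]\).
Denote by \(G[i,\infty)\) the pointwise stabilizer in \(G\) of \(X[0,i]\), and by \(G[i,j]\) that of \(X[0,i]\cup X[j,\infty)\).

By idempotence, the blocks \(X[i,j]\) with \(i<j\) are all homeomorphic by maps that respect faces, and such maps can be pasted together.
So for any integers \(0=r_0<r_1<\cdots\), some element of \(G\) maps each \(X[i,i+1]\) onto \(X[r_i,r_{i+1}]\), respecting faces.
We call it a \emph{stretch}.
Fix a stretch \(s\) with \(r_i=i+1\) for \(i\ge1\), and a stretch \(t\) with \(r_i=2i\).

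Given infinitely many pairwise-disjoint closed intervals \([i,j]\) with integer endpoints \(0<i<j\), the full direct product of the groups \(G[i,j]\) is a subgroup of \(G\).
We call such a subgroup \emph{striped}.
Any two striped subgroups are conjugate, because a stretch takes \([1,2],[3,4],\dots\) to any other such family.

\begin{lemma}\label{lem:striped}
Striped subgroups are strongly distorted in \(G\).
\end{lemma}

\begin{proof}
We first show that if \(H\) is striped and \(\vp\in H\), then \(D=\{[a,\vp]:a\in H\}\) is strongly distorted.
After a conjugation, the intervals of \(H\) are \([4^k+1,4^k+2]\) for \(k\geq1\).
Their dilates
\[
2^n\,[4^k+1,\,4^k+2]=2^{n+2k}\,[1+4^{-k},\,1+2\cdot4^{-k}]\qquad(n,k\ge1)
\]
are pairwise disjoint, since the intervals \([1+4^{-k},1+2\cdot 4^{-k}]\) are disjoint subsets of \((1,2)\).
Given \(a_1,a_2,\ldots\in H\), we may therefore form \(\gamma=\prod_n t^na_nt^{-n}\in G\).
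Only the \(n\)th factor acts on the stripes that support \(t^n\vp t^{-n}\), so
\[
[a_n,\vp]=[t^{-n}\gamma t^n,\vp].
\]
This is a word of length \(4n+4\) in \(\gamma,t,\vp\), as required.

Now let \(L\subset H\) be the striped subgroups with intervals \([5k+2,5k+3]\) and \([5k+1,5k+5]\), respectively, for \(k\ge0\).
It suffices to treat \(L\).
By pasting, choose \(\vp\in H\) that agrees with \(s\) on each \(X[5k+2,5k+3]\).
Then \([a,s]=[a,\vp]\in D\) for every \(a\in L\).
Given \(u=(u_k)\in L\), define \(a=(a_k)\in L\) by \(a_0=u_0\) and \(a_k=u_k\,s^5a_{k-1}s^{-5}\).
Comparing coordinates gives \(u=[a,s^5]\).
As \([a,s]s=asa^{-1}\), we get
\[
u=([a,s]s)^5s^{-5}\in(Ds)^5s^{-5},
\]
and the set on the right is strongly distorted.
\end{proof}

Call \(g\in G[1,\infty)\) \emph{slow} if \(g^{\pm1}X[0,k]\) is disjoint from \(X[k+1,\infty)\) for all \(k\ge1\).

\begin{lemma}\label{lem:slow}
There are striped subgroups \(H\) and \(H'\) such that \(HH'\) contains every slow element.
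\end{lemma}

\begin{proof}
Let \(g\) be slow.
For \(k\ge2\), choose \(\vp_k\in G[0,k+1]\) taking \(X[0,1]\) onto \(X[0,k]\), and set
\[
h_k=g\vp_kg^{-1}\vp_k^{-1}.
\]
Since \(g\) fixes \(X[0,1]\) pointwise, \(h_k=g\) on \(X[0,k]\).
Since \(g\) is slow, \(h_k\) is the identity on \(X[k+2,\infty)\).
Hence \(u_k=h_{k+3}h_k^{-1}\) is the identity on \(gX[0,k]\supset X[0,k-1]\) and on \(X[k+5,\infty)\), so \(u_k\in G[k-1,k+5]\).
Moreover, \(u_k\) agrees with \(g\) on \(X[k+2,k+3]\) and maps \(X[0,k+2]\) onto \(gX[0,k+2]\).

The product \(u=u_2u_9u_{16}\cdots\) lies in the striped subgroup with intervals \([1,7]\), \([8,14],\dots\).
For \(k=2,9,16,\dots\), the element \(u^{-1}g\in G[1,\infty)\) preserves \(X[0,k+2]\) and fixes \(X[k+2,k+3]\) pointwise.
It therefore lies in the striped subgroup with intervals \([1,4]\), \([5,11]\), \([12,18],\dots\).
\end{proof}

\begin{proposition}\label{prop:chain}
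The subgroup \(G[1,\infty)\) is strongly distorted in \(G\).
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:striped} and~\ref{lem:slow}, the set of slow elements is strongly distorted, say with constants \(m\) and \(w_n\).
Given \(g_1,g_2,\ldots\in G[1,\infty)\), put \(g_n'=s^ng_ns^{-n}\in G[n+1,\infty)\).
Each \(X[0,i]\) is fixed pointwise by all but finitely many \(g_n'\).
So we can choose \(r_0=0\) and \(1=r_1<r_2<\cdots\) such that \((g_n')^{\pm1}X[0,r_k]\) misses \(X[r_{k+1},\infty)\) for all \(n,k\geq 1\).
If \(f\) is a stretch for this sequence, then every \(f^{-1}g_n'f\) is slow.
Adding \(f\) and \(s\) to the \(m\) generators for these elements, we write \(g_n\) as a word of length at most \(w_n+2n+2\).
\end{proof}

\section{Homeomorphism groups of closed manifolds}

We use the fragmentation theorem of Edwards--Kirby \cite{EK} in the form given in \cite[Section~2]{Mann}.
If open sets \(W_1,\dots,W_n\) cover a closed manifold \(M\), then every element of some identity neighborhood in \(\Homeo_0(M)\) is a product \(g_1\cdots g_n\) with \(g_i\) supported in \(W_i\).

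\begin{theorem}\label{thm:closed}
The group \(\Homeo_0(M)\) is SB-generated for every closed manifold \(M\).
\end{theorem}

\begin{proof}
We may assume that \(m=\dim M\ge1\).
In a chart \(\mathbb R^m\subset M\), the set \(X=\{0<|x|\le1\}\) is a chain of copies of the idempotent block \(S^{m-1}\times[0,1]\), with \(X[i,j]=\{2^{-j}\le|x|\le2^{-i}\}\).
Elements of \(G\) extend by the identity to homeomorphisms of \(M\), and these lie in \(\Homeo_0(M)\) by the Alexander trick.
The homeomorphisms supported in the shell \(\{1/4<|x|<1/2\}\) lie in \(G[1,2]\), so they form a strongly distorted set by Lemma~\ref{lem:striped}.
Finitely many such shells cover \(M\).
Thus some identity neighborhood is strongly distorted, hence strongly bounded, and it generates the connected group \(\Homeo_0(M)\).
\end{proof}

\section{Big mapping class groups}\label{sec:surfaces}

Surfaces are connected, and subsurfaces are closed subsets with compact boundary.
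A subsurface \emph{sees} an end if it is a neighborhood of that end.
A \emph{curve} will mean a separating simple closed curve.

\begin{Def}\label{def:tel}
A borderless surface \(M\) is \emph{telescoping} if it is a sphere, or if it has disjoint curves \(a,b\) and an end \(\mu\) with the following properties.
Here \(T\) and \(K\) are the two subsurfaces bounded by \(a\), with \(T\) seeing \(\mu\), and \(O\) is the \(\Homeo(M)\)-orbit of \(\mu\).
\begin{enumerate}[(i)]
\item The curve \(b\) lies in \(K\).
\item For each curve \(c\) separating \(a\) from \(\mu\), some homeomorphism of \(M\) preserves \(b\) and takes \(a\) to \(c\).
\item Some homeomorphism \(h\) of \(M\) satisfies \(h(K)\subset T\).
\item If \(O\ne\{\mu\}\), then \(b\) separates some point of \(O\) from \(\mu\).
\end{enumerate}
\end{Def}

\begin{remark}
The definition in \cite{V} is quoted from \cite[Definition~1.1]{Vtel}.
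Condition (iv) belongs to that definition, although it is not repeated in \cite{V}.
It excludes the orientable surface with exactly two ends, both non-planar \cite[Section~3.1]{Vtel}.
The proof in \cite{V} needs it as well, since that surface is not a connected sum of two uniquely telescoping surfaces.
\end{remark}

We recall how surfaces are cut and pasted.
If \(R\) has compact boundary, let \([R]\) be the homeomorphism type of the surface obtained by capping off its boundary circles with disks.
\begin{enumerate}[(A)]
\item Connected sum, written \(+\), is a well-defined commutative and associative operation on these types.
If a curve cuts \(R\) into \(R'\) and \(R''\), then \([R]=[R']+[R'']\).
\item If \([R]=[R']\), then a homeomorphism \(\partial R\to\partial R'\) extends to a homeomorphism \(R\to R'\), provided that \(R\) is non-orientable or that the map respects the boundary orientations for some orientations of \(R\) and \(R'\).
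The proviso is automatic when \(\partial R\) is connected.
\end{enumerate}
These are standard consequences of two facts.
First, two embeddings of finitely many disjoint disks in a borderless surface differ by a homeomorphism of the surface, as long as their orientations agree when the surface is orientable.
Second, every orientable borderless surface has an orientation-reversing homeomorphism, being the double of a planar surface by the classification \cite{Richards}.

For the next two lemmas, fix a telescoping surface \(M\) other than the sphere, and let \(Q\) be the subsurface between \(b\) and \(a\).
Call a curve \(c\) \emph{deep} if it separates \(a\) from \(\mu\), and let \(T_c\subset T\) be the subsurface it bounds that sees \(\mu\).
The \(T_c\) form a neighborhood basis of \(\mu\).
The homeomorphism in (ii) takes \(T\) onto \(T_c\), and \(Q\) onto the subsurface between \(b\) and \(c\).

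\begin{lemma}\label{lem:move}
For each deep curve \(c\), there is \(f\in\Homeo(M)\) mapping \(T\) into the interior of \(T_c\) such that every homeomorphism supported in \(f(T)\) fixes \(\mu\), and \(fh(Q)\) does not see \(\mu\).
\end{lemma}

\begin{proof}
By (ii), some \(f_0\in\Homeo(M)\) maps \(T\) into the interior of \(T_c\).

Suppose \(T\) sees two points of \(O\).
Then \(f_0(T)\) sees an end \(g(\mu)\neq\mu\), where \(g\in\Homeo(M)\).
For small enough \(T_{c'}\), the subsurface \(g(T_{c'})\) lies in \(f_0(T)\) and does not see \(\mu\).
By (ii) it equals \(f(T)\) for some \(f\), and this \(f\) has both properties.

Otherwise \(T\) sees no point of \(O\ssm\{\mu\}\), and we take \(f=f_0\).
A homeomorphism supported in \(T\) fixes each point of \(O\ssm\{\mu\}\), so it fixes \(\mu\).
By (iii), \(K\) sees at most one point of \(O\), and by (iv) such a point lies beyond \(b\).
Thus \(Q\) sees no point of \(O\), and neither does \(fh(Q)\).
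\end{proof}

\begin{lemma}\label{lem:chain}
There are deep curves \(c_0,c_1,\dots\) such that \(X=T_{c_0}\) is a chain of copies of an idempotent block, and the sets \(X[i,\infty)=T_{c_i}\) form a neighborhood basis of \(\mu\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:move}, the interior of each \(T_c\) contains a copy \(fh(Q)\) of \(Q\) that misses some smaller \(T_{c'}\).
So we can choose a nested neighborhood basis \(T_{c_0}\supset T_{c_1}\supset\cdots\) of \(\mu\) with such a copy strictly between each \(c_i\) and \(c_{i+1}\).
For \(i<j\), let \(R_{ij}\) be the subsurface between \(c_i\) and \(c_j\).
Put \(q=[Q]\) and \(p=[R_{ij}]\).

The subsurfaces between \(b\) and \(c_i\) and between \(b\) and \(c_j\) are both homeomorphic to \(Q\), so \(q+p=q\).
Cutting \(R_{ij}\) along the boundary of a copy of \(Q\) gives \(p=x+q\) for some \(x\).
If \(p'=[R_{i'j'}]\) is another such type, then
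\[
p+p'=x+q+p'=x+q=p.
\]
By symmetry \(p+p'=p'\), so all the \([R_{ij}]\) are equal.

If \(X\) is orientable, orient it and parametrize each \(c_i\) as the oriented boundary of \(T_{c_i}\).
If not, then some \(R_{ij}\) is non-orientable, so they all are, and we parametrize the \(c_i\) arbitrarily.
By (B), the blocks \(R_{ij}\) are all homeomorphic by maps that respect faces.
Hence \(R_{01}\) is idempotent and \(X\) is its chain.
\end{proof}

For this chain, \(G[1,\infty)\) is the group of homeomorphisms that are supported in \(T_{c_1}\) and fix \(\mu\).

\begin{theorem}\label{thm:surfaces}
Let \(S=M_0\#M_1\#\cdots\#M_n\), where \(M_0\) is a borderless surface of finite type and \(M_1,\dots,M_n\) are telescoping.
Then \(S\) has a finite-type subsurface \(\Sigma\) for which \(U_\Sigma\) is strongly distorted, and hence strongly bounded, in \(\mcg(S)\).
\end{theorem}

\begin{proof}
Discard any spheres among \(M_1,\dots,M_n\), and cut each of the others into its halves \(T_i\) and \(K_i\) from Definition~\ref{def:tel}.
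Let \(\Sigma\) be \(M_0\) with \(2n\) open disks removed.
By (A), \(S\) is obtained by attaching the \(2n\) halves to the boundary circles of \(\Sigma\).
A homeomorphism fixing \(\Sigma\) pointwise is a product of \(2n\) homeomorphisms, one supported in each half.
It therefore suffices to show that the homeomorphisms supported in a given half \(R\) form a strongly distorted subset of \(\Homeo(S)\).

Say \(R\) comes from \(M=M_i\), and drop the index.
Take \(X\subset T\) from Lemma~\ref{lem:chain}, and take \(f\) from Lemma~\ref{lem:move} with \(c=c_1\).
Let \(R'=f(T)\) if \(R=T\), and \(R'=fh(K)\) if \(R=K\).
Every homeomorphism supported in \(R'\) lies in \(G[1,\infty)\).
As \(X\subset T\subset S\), extension by the identity embeds \(G\) in \(\Homeo(S)\).
By Proposition~\ref{prop:chain}, the homeomorphisms supported in \(R'\) form a strongly distorted subset of \(\Homeo(S)\).

It remains to move \(R\) to \(R'\) within \(S\).
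A homeomorphism of \(M\) takes \(R\) to \(R'\), so with \(y=\sum_{j\ne i}[M_j]\) we have
\[
[\,\overline{S\ssm R}\,]=y+[\,\overline{M\ssm R}\,]=y+[\,\overline{M\ssm R'}\,]=[\,\overline{S\ssm R'}\,].
\]
By (B), the homeomorphism \(R\to R'\) extends to a homeomorphism of \(S\).
This extension conjugates the homeomorphisms supported in \(R\) to those supported in \(R'\).
\end{proof}

Recall that a topological group is \emph{CB-generated} if it has a generating set that is bounded in every continuous left-invariant pseudo-metric.

\begin{corollary}\label{cor:cb}
For \(S\) as in Theorem~\ref{thm:surfaces}, if \(\mcg(S)\) is CB-generated in the compact-open topology, then it is SB-generated.
\end{corollary}

\begin{proof}
In a Polish group, given any identity neighborhood \(V\), such a generating set lies in \((FV)^k\) for some finite set \(F\) and some \(k\) \cite[Proposition~2.15]{Rosendal}.
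Apply this with \(V=U_\Sigma\).
\end{proof}

\section{Homeomorphism groups of well-ordered spaces}

A nonempty compact well-ordered space \(Y\) has a last nonempty Cantor--Bendixson derivative \(Y^{(\beta)}\), which is finite.
The ordinal \(\beta\) is the \emph{limit capacity} of \(Y\), and \(|Y^{(\beta)}|\) is its \emph{degree}.
Classically, these two invariants determine \(Y\) up to homeomorphism, and closed subsets of \(Y\) are again compact well-ordered spaces; see \cite[Section~2]{Bhat}.

Suppose that \(\beta=\alpha+1\) and \(Y^{(\beta)}=\{\mu_1,\dots,\mu_d\}\).
Call the other points of \(Y^{(\alpha)}\) \emph{marked}.
The classification has two consequences.
\begin{enumerate}[(a)]
\item A clopen set containing exactly one \(\mu_k\) is homeomorphic to \(\Omega=[1,\omega^{\alpha+1}]\).
\item A clopen set containing no \(\mu_k\) and exactly one marked point is homeomorphic to \(A=[1,\omega^\alpha]\).
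\end{enumerate}
View \(\Omega\) as a clopen subset of \(Y\).
It is the one-point compactification of \(E=[1,\omega^{\alpha+1})\), which is the disjoint union of a sequence of clopen copies of \(A\), and \(\Homeo(\Omega)=\Homeo(E)\).
Call a clopen subset of \(E\) \emph{large} if it has infinitely many marked points.
A large set is homeomorphic to \(E\): group the copies of \(A\) into finite runs, each containing one of its marked points, and apply (b).

The next lemma is \cite[Theorem~3.14]{Bhat}.
As in that paper, we adapt a factorization of permutations due to Galvin \cite{Galvin}.

\begin{lemma}\label{lem:degree one}
The group \(\Homeo(E)\) is strongly distorted in itself.
\end{lemma}

\begin{proof}
Partition \(E\) into large sets \(E_1,E_2,E_3\), and choose \(\theta\in\Homeo(E)\) with \(\theta(E_i)=E_{i+1}\), indices modulo \(3\).
Let \(V\) be the pointwise stabilizer of \(E_3\).
With empty faces, \(E\) is an idempotent block, and we may identify its chain \(X\) with \(E\) so that \(X[1,2]=E_1\cup E_2\).
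Then \(V=G[1,2]\) is strongly distorted by Lemma~\ref{lem:striped}.
Any homeomorphism between two clopen subsets of \(E_1\cup E_2\) with large complements in \(E_1\cup E_2\) extends to an element of \(V\).

Let \(g\in\Homeo(E)\).
Replacing \(g\) by \(\theta g\) or \(\theta^2g\) if necessary, we may assume that \(g(E_1)\cap E_1\) is large.
Then \(C=g(E_3)\ssm E_3\) has large complement in \(E_1\cup E_2\).
As \(C\cup E_3\) is homeomorphic to \(E_2\), some \(v\in V\) takes \(C\) to a subset of \(E_2\) with large complement in \(E_2\).
Now \(vg(E_3)\) lies in \(E_2\cup E_3\) and has large complement there, so some \(w\in\theta V\theta^{-1}\) agrees with \(vg\) on \(E_3\).
Thus \(w^{-1}vg\in V\), and \(g\) lies in the strongly distorted set \(V\theta V\theta^{-1}V\).
Three translates of this set therefore cover the group.
\end{proof}

\begin{theorem}\label{thm:ordinals}
Every compact well-ordered space with successor limit capacity has an SB-generated homeomorphism group.
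\end{theorem}

\begin{proof}
Consider the clopen partitions \(Z=(Z_1,\dots,Z_d)\) of \(Y\) with \(\mu_k\in Z_k\).
By (a), the finite-index subgroup \(\Gamma\) of \(\Homeo(Y)\) that fixes every \(\mu_k\) acts transitively on them.
Fix one such partition \(Z\).
Its stabilizer \(U\cong\Homeo(\Omega)^d\) is strongly distorted by Lemma~\ref{lem:degree one}, so it suffices to generate \(\Gamma\) by \(U\) and a finite set.

Following \cite{BDHL}, let a \emph{move} transfer a clopen copy of \(A\) from one part of a partition to another.
Any partition \(Z'\) can be reached from \(Z\) by finitely many moves.
Indeed, for \(j\ne k\), the compact set \(Z_j\cap Z_k'\) lies in \(Z_j\ssm\{\mu_j\}\cong E\), so it splits into finitely many clopen pieces \(C\), each with at most one marked point.
If \(C\) has one, then transferring it from the \(j\)th part to the \(k\)th is a move, by (b).
If \(C\) has none, pick a clopen copy \(A'\) of \(A\) in the \(j\)th part and disjoint from \(C\), transfer \(C\cup A'\), and return \(A'\).

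By (a), any two clopen copies of \(A\) in \(Z_j\) have homeomorphic complements in \(Z_j\), so they differ by an element of \(U\).
Hence there is a finite set \(F\subset\Gamma\) such that every partition one move from \(Z\) lies in \(UF\cdot Z\).
Since \(\Gamma\) takes moves to moves, the orbit of \(Z\) under \(\langle U,F\rangle\) is closed under moves, and so it contains every partition.
As \(\langle U,F\rangle\) also contains the stabilizer of \(Z\), it equals \(\Gamma\).
\end{proof}

\end{document}
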